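\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\CT}{\mathfrak C}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\supp}{supp}

\title[Chains of electrostatic partners]{Chains of electrostatic partners and minimal energy for zeros of multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple orthogonal polynomials; Zeros; Electrostatic model; Nikishin systems; Minimal energy}
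\subjclass[2020]{Primary: 42C05; Secondary: 30C15, 31A15, 33C47}

\begin{document}

\begin{abstract}
Mart\'{\i}nez-Finkelshtein, Orive and S\'anchez-Lara showed that, for two semiclassical weights, the zeros of a type II multiple orthogonal polynomial and of its electrostatic partner form a stationary point of a vector energy, provided that the zeros are simple and a certain Wronskian is not zero. We extend this to any number of weights, to multiple zeros, and to type I. For a perfect system the Wronskian condition of type II fails for at most finitely many multi-indices, although it is not equivalent to normality. We then ask whether the equilibrium is a minimum, as in the theorem of Stieltjes. For Nikishin systems generated by Jacobi weights we prove that, for large degrees, it is the unique global minimum, under two conditions on the limit zero distribution. For two weights we decide the question for all limit ratios $n_2/n_1\in(0,1]$ except at most one. For Jacobi--Pi\~neiro polynomials and multiple Laguerre polynomials of the first kind we give a necessary and sufficient condition, valid for all degrees and any number of weights.
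\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta>-1$, and place $N$ unit charges in $(0,1)$. Stieltjes' theorem says that the energy
\[
\sum_{i\ne j}\log\frac1{|x_i-x_j|}+\sum_i\log\frac1{x_i^{\beta+1}(1-x_i)^{\alpha+1}}
\]
has a single stationary configuration, that this configuration is the global minimum, and that it consists of the zeros of the Jacobi polynomial for the weight $x^\beta(1-x)^\alpha$; see \cite[Section 6.7]{Sz}.

Stationarity survives for every \emph{semiclassical} weight, that is, every weight with a rational logarithmic derivative, if a bounded number of attracting ``ghost'' charges is added to the field \cite{Is1,MOS}. Conversely, stationary configurations in such fields have been described by an excess of orthogonality \cite{BCG}. Minimality is more fragile, since the ghost charges destroy the convexity of the energy.

Given weights $w_1,\dots,w_r$ and $\bm n=(n_1,\dots,n_r)\in\Z_{\ge0}^r$, a \emph{multiple orthogonal polynomial of type II} is a polynomial $P_{\bm n}\not\equiv0$ of degree at most $N=n_1+\dots+n_r$ with
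\begin{equation}\label{II}
\int x^kP_{\bm n}(x)w_j(x)\,dx=0,\qquad 0\le k<n_j,\quad 1\le j\le r.
\end{equation}
The multi-index is \emph{normal} if \eqref{II} has exactly one monic solution of degree $N$. The system is \emph{perfect} if all multi-indices are normal.

For $r=2$, an electrostatic model was found by Mart\'{\i}nez-Finkelshtein, Orive and S\'anchez-Lara \cite[Theorem 5.10]{MOS}. The zeros of $P_{\bm n}$ and those of a second polynomial, its \emph{electrostatic partner}, form a stationary configuration of two mutually attracting groups of charges. Their theorem assumes that the zeros are simple and that the Wronskian of $P_{\bm n}$ and its functions of the second kind is not identically zero. They conjectured that the last assumption amounts to normality. They also sketched a differential equation for $r>2$ and asked for a model of type I (see also \cite{MRS}). Their theorem makes no claim of minimality.

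The closest other work is that of Mukhin and Varchenko. They related flags of functions, through their Wronskians, to the Bethe equations of the Gaudin model \cite{MV1}, and identified the Jacobi--Pi\~neiro polynomials with a solution of these equations for every $r$ \cite{MV2}. The use of nested Wronskians below is their idea. That the full Wronskian has bounded degree is a classical principle of Hermite--Pad\'e approximation; see \cite{MRS} and the references there.

We have two aims. One is to prove the theorem of \cite{MOS} for any $r$ and without its extra assumptions. The other is to recover the rest of Stieltjes' theorem, namely uniqueness and minimality. This can be hoped for only if attracting groups are kept apart. It therefore excludes Angelesco systems, where these groups interlace \cite[Section 5.2.1]{MOS}, and leads to Nikishin systems. We know of no earlier minimality theorem for this model with $r\ge2$.

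The main results are the following.
\begin{itemize}
\item For any $r$ semiclassical weights, $P_{\bm n}$ starts a chain of $r$ polynomials whose zeros are in equilibrium, with an explicit bound on the number of ghost charges. Multiple and common zeros are allowed (Theorem~\ref{thm:II}). Theorem~\ref{thm:I} is the analogue for type I.
\item For a perfect system, the Wronskian assumption holds for all but finitely many $\bm n$ (Theorem~\ref{thm:W}). Its conjectured equivalence with normality fails in both directions (Example~\ref{ex:W}).
\item For Nikishin systems generated by Jacobi weights on disjoint intervals, the equilibrium is the unique global minimum for large $N$, under two conditions on the limit distribution (Theorem~\ref{thm:min}).
\item For $r=2$ we obtain a dichotomy which covers every limit ratio $n_2/n_1\in(0,1]$ except at most one (Theorem~\ref{thm:two}). It shows that minimality on the full intervals can fail. Large $N$ is also needed (Remark~\ref{rem:small}).
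\item For Jacobi--Pi\~neiro polynomials and multiple Laguerre polynomials of the first kind, we determine exactly when the full theorem of Stieltjes holds, for all $r$ and all degrees (Theorem~\ref{thm:JP}).
\end{itemize}
The exceptional ratio remains open, and we do not treat minimality for general semiclassical generators. The convexity estimates are collected in Appendix~\ref{app}.

Throughout, $\nu(S)$ is the zero-counting measure of a polynomial $S$, and $K$ denotes constants that do not depend on $\bm n$.

\section{Electrostatics of groups of point charges}

Write $\ell(x,t)=-\log|x-t|$ and $\langle\mu,\nu\rangle=\iint_{x\ne t}\ell(x,t)\,d\mu(x)\,d\nu(t)$. The energy of $\vec\mu=(\mu_1,\dots,\mu_r)$ in the external field $\vec\varphi=(\varphi_1,\dots,\varphi_r)$ is
\begin{equation}\label{energy}
\EE_{\vec\varphi}(\vec\mu)=\sum_{m=1}^r\langle\mu_m,\mu_m\rangle-\sum_{m=1}^{r-1}\langle\mu_m,\mu_{m+1}\rangle+2\sum_{m=1}^r\int\varphi_m\,d\mu_m .
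\end{equation}
For $r=2$ this is the energy of \cite{MOS} with interaction parameter $-1/2$.

\begin{definition}\label{def:crit}
Let each $\mu_m$ be a finite sum of unit masses, and let the $\varphi_m$ be harmonic outside a finite set $Z$. We call $\vec\mu$ \emph{critical} if, for every $\zeta\notin Z$, the sum of the terms of \eqref{energy} that involve $\zeta$ is stationary when all the charges at $\zeta$ are displaced together. Charges lying in $Z$ are held fixed.
\end{definition}

These are the variations $z\mapsto z+th(z)$ of \cite{MR}. For pairwise distinct charges outside $Z$, the definition says that the gradient of the energy vanishes.

For functions $f_0,\dots,f_r$ put
\[
W_k=\Wr[f_0,\dots,f_k]=\det\bigl(f_j^{(i)}\bigr)_{i,j=0}^k,\qquad W_{-1}=1.
\]
With $\partial=d/dz$ and $u_k=W_k'/W_k-W_{k-1}'/W_{k-1}$, we have the Frobenius factorization
\begin{equation}\label{frob}
\Wr[f_0,\dots,f_k,y]/W_k=(\partial-u_k)\cdots(\partial-u_0)\,y .
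\end{equation}

\begin{lem}\label{lem:res}
Let $f_0,\dots,f_r$ be holomorphic at $\zeta$, with $W_r(\zeta)\ne0$. Write $W_k'/W_k=d_k/(z-\zeta)+g_k+O(z-\zeta)$. Then
\begin{equation}\label{res}
\sum_{k=0}^{r-1}(d_k^2-d_k-d_kd_{k+1})=0,\qquad
\sum_{k=0}^{r-1}d_k(2g_k-g_{k-1}-g_{k+1})=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $l_k=W_k'/W_k$. By induction on $k$, the operator \eqref{frob} has the form $\partial^{k+1}-l_k\partial^k-e_k\partial^{k-1}+\cdots$, where $e_0=0$ and $e_{k+1}=e_k+l_k'-u_{k+1}l_k$. Hence
\[
e_r=\sum_{k=0}^{r-1}\bigl(l_k'+l_k^2-l_kl_{k+1}\bigr).
\]
The left side of \eqref{frob} shows that $e_r$ is holomorphic at $\zeta$. Since $d_r=g_{-1}=0$, the sums in \eqref{res} are its coefficients of $(z-\zeta)^{-2}$ and $(z-\zeta)^{-1}$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $S_0,\dots,S_r$ be nonzero polynomials. Let $\tau_{-1}=1,\tau_0,\dots,\tau_r$ be functions with rational logarithmic derivatives. Let $Z$ be a finite set containing the zeros of $S_r$ and the poles of all $\tau_k'/\tau_k$. Suppose that near each point outside $Z$ there are holomorphic $f_0,\dots,f_r$ with $S_k=\tau_kW_k$ for all $k$. Then $(\nu(S_0),\dots,\nu(S_{r-1}))$ is critical in the field
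\begin{equation}\label{field}
2\varphi_m=\log\left|\frac{\tau_{m-1}^2}{\tau_{m-2}\,\tau_m}\right|+\delta_{mr}\log|S_r| .
\end{equation}
\end{prop}

\begin{proof}
Move the charges at $\zeta\notin Z$ to $z$, and put $\widetilde W_k=W_k/(z-\zeta)^{d_k}$. Up to a constant, the terms of \eqref{energy} that depend on $z$ add up to
\[
-\sum_{k=0}^{r-1}d_k\log\left|\frac{\widetilde W_k^2}{\widetilde W_{k-1}\widetilde W_{k+1}}\right|(z).
\]
This is stationary at $\zeta$ by the second identity in \eqref{res}.
\end{proof}

\begin{remark}
The first identity in \eqref{res} says that the logarithmic divergences inside a cluster of coinciding charges cancel. This justifies omitting the diagonal in \eqref{energy}. A cluster with $(d_0,d_1)=(2,1)$ occurs in \cite{MV2}, where it is the reason why the Bethe equations have no solution.
\end{remark}

\section{Multiple orthogonality of Type II}

\subsection{Semiclassical weights}

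We use the weights of \cite[Section 3.1]{MOS}. Thus $w_j$ is defined on a finite union $\Delta_j$ of arcs in $\C$, and $w_j'/w_j=B_j/A_j$ with polynomials $A_j,B_j$. All moments converge absolutely, and $z^kA_jw_j$ vanishes at the ends of each arc for every $k\ge0$. Put
\[
\sigma_j=\max\{\deg A_j-2,\ \deg B_j-1\},\qquad
\CT_w[f](z)=\int\frac{f(t)w(t)}{t-z}\,dt,\qquad \widehat w=\CT_w[1].
\]
For a polynomial $T$, the difference $\CT_w[T]-T\widehat w$ is a polynomial. Integration by parts gives $\CT_{w_j}[A_j'+B_j]=(\CT_{w_j}[A_j])'$, and so
\begin{equation}\label{pearson}
A_j\widehat w_j'-B_j\widehat w_j=D_j
\end{equation}
for a polynomial $D_j$.

The same computation applies to the expansion of $\widehat w_j$ at infinity, an element of the field $\mathbb K=\C((1/z))$. The degree of an element of $\mathbb K$ is the highest power of $z$ in it. For degree estimates we work in a differential extension of $\mathbb K$ with constants $\C$ that contains a nonzero solution of each equation $y'=(B_j/A_j)y$, again denoted $w_j$. Such an extension exists, and in it a Wronskian vanishes exactly when its entries are linearly dependent over $\C$ \cite[Chapter 1]{PS}.

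\subsection{The chain of electrostatic partners}

Let $P=P_{\bm n}$ and $\CT_j=\CT_{w_j}[P]$. The functions of the second kind are $q_j=\CT_j/w_j$.

\begin{definition}
The \emph{electrostatic partners} of $S_0=P$ are
\[
S_k=\prod_{j=1}^k\bigl(A_j^kw_j\bigr)\,\Wr[P,q_1,\dots,q_k],\qquad 1\le k\le r.
\]
We write $R=S_r$.
\end{definition}

For $r=2$, these are the polynomials $S_{\bm n,1}$ and $R_{\bm n}$ of \cite{MOS}.

\begin{thm}\label{thm:II}
Each $S_k$ is a polynomial, and
\begin{equation}\label{deg}
\deg S_k\le n_{k+1}+\dots+n_r+k(\sigma_1+\dots+\sigma_k)+\tfrac32k(k-1).
\end{equation}
If $R\not\equiv0$, then $(\nu(P_{\bm n}),\nu(S_1),\dots,\nu(S_{r-1}))$ is critical in the field
\begin{equation}\label{fieldII}
2\varphi_m=\log\left|\frac{A_{m-1}^{m-2}\,w_{m-1}}{A_m^m\,w_m}\right|+\delta_{mr}\log|R|,\qquad A_0=w_0=1,
\end{equation}
where $Z$ is the set of zeros of $A_1\cdots A_rR$.
\end{thm}

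\begin{proof}
Let $\nabla_j=\partial-B_j/A_j$, so that $q_j^{(i)}=w_j^{-1}\nabla_j^i\CT_j$. Induction on $i$, using \eqref{pearson}, gives
\begin{equation}\label{nabla}
\nabla_j^i\CT_j=P^{(i)}\widehat w_j+T_{ij}/A_j^i
\end{equation}
with polynomials $T_{ij}$. Subtracting multiples of the first column, we get
\begin{align*}
S_k&=\det\bigl(P^{(i)},\,A_1^k\nabla_1^i\CT_1,\dots,A_k^k\nabla_k^i\CT_k\bigr)_{i=0}^k\\
&=\det\bigl(P^{(i)},\,A_1^{k-i}T_{i1},\dots,A_k^{k-i}T_{ik}\bigr)_{i=0}^k .
\end{align*}
So $S_k$ is a polynomial. It does not change if $\widehat w_j$ is replaced by any other solution of \eqref{pearson}, formal or local.

By \eqref{II}, $\deg\CT_j\le-n_j-1$. The operator $\nabla_j$ raises degrees by at most $\sigma_j+1-\deg A_j$. Therefore
\[
\deg\bigl(A_j^k\nabla_j^i\CT_j\bigr)\le k(\sigma_j+2)-n_j-1-i,\qquad \deg P^{(i)}\le N-i .
\]
Adding these bounds along any term of the first determinant gives \eqref{deg}.

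Near a point outside $Z$, choose holomorphic solutions of \eqref{pearson}. Proposition~\ref{prop:crit} then applies with $\tau_k=\prod_{j\le k}A_j^kw_j$, and \eqref{field} becomes \eqref{fieldII}.
\end{proof}

The bound \eqref{deg} is attained by Angelesco systems of Jacobi weights with generic exponents. There the leading coefficient of $S_k$ is a nonzero multiple of the Vandermonde determinant of the exponents of $P,q_1,\dots,q_k$ at infinity.

\subsection{The Wronskian and normality}

Call the weights \emph{independent} if $1,\widehat w_1,\dots,\widehat w_r\in\mathbb K$ are linearly independent over $\C(z)$. Perfect systems are independent. Indeed, a dependence gives polynomials $T_j$, not all zero, with $\sum_j\int x^kT_jw_j\,dx=0$ for every $k$. Then no $\bm n$ with all $n_j>\deg T_j$ is normal.

\begin{thm}\label{thm:W}
Let the weights be independent. Then $R\not\equiv0$, unless for some $j$ the limit of $zB_j/A_j$ at infinity is an integer not exceeding $-\deg P_{\bm n}-n_j-1$. In particular, $R\not\equiv0$ for all but finitely many $\bm n$.
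\end{thm}

\begin{proof}
Let $R\equiv0$. Then $\sum_jc_j\Wr[P,q_j]=0$ with constants $c_j$, not all zero. By \eqref{nabla}, $\Wr[P,q_j]\in w_j^{-1}\C(z)$.

Put $i$ and $j$ in the same class if $w_i/w_j\in\C(z)$. Elements $w_j^{-1}$ from different classes are linearly independent over $\C(z)$: differentiating a shortest relation shows that its terms have equal logarithmic derivatives, and hence constant ratios. So the relation splits according to the classes. For some class $J$ on which the $c_j$ do not all vanish, and some constant $c$, we obtain
\begin{equation}\label{rel}
\sum_{j\in J}c_j\CT_j/w_j=cP .
\end{equation}
Multiply by $w_i$ with $i\in J$. The left side then lies in $\mathbb K$, and it is nonzero by independence. Thus $c\ne0$ and $w_j\in\mathbb K$ for $j\in J$, with $\deg w_j=\lim zB_j/A_j$. Comparing degrees in \eqref{rel} gives $\deg P\le-n_j-1-\deg w_j$ for some $j$. This is the first assertion.

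In particular, $\deg P\le K$. Since $\widehat w_j$ is not rational, no nonzero polynomial is orthogonal to all powers of $x$ with respect to $w_j$. On the finite-dimensional space of polynomials of degree at most $K$, finitely many of these conditions already force $P\equiv0$. Hence every $n_j$ is bounded.
\end{proof}

\begin{example}\label{ex:W}
The first two examples disprove the conjecture in \cite[Section 5.1]{MOS}. They satisfy the additional requirement $\int x^{n_j}Pw_j\,dx\ne0$ made there.
\begin{enumerate}[a)]
\item Let $w_1=1+x$ and $w_2=1-x$ on $[-1,1]$. The index $(1,1)$ is normal, and $P=x^2-1/3$. Since $\int_{-1}^1P\,dx=0$, we have $q_1=q_2$. So $R\equiv0$.
\item Let $w_1=1$ on $[-1,1]$ and $w_2=e^{-3x^2/2}$ on $\R$. Every $x^2+bx-1/3$ satisfies \eqref{II} for $(1,1)$, so this index is not normal. For $b=1$, the functions $P,q_1,q_2$ have orders $z^2$, $z^{-2}$, $z^{-2}e^{3z^2/2}$ along the imaginary axis. So $R\not\equiv0$.
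\item Exceptions occur even in perfect systems. Let $r=1$ and $w=|x|^{-1}((x^2-1)(4-x^2))^{-1/2}$ on $1<|x|<2$. Then $P_1=x$, and $\CT_w[P_1]$ is a multiple of $((z^2-1)(z^2-4))^{-1/2}$. So $q_1$ is a multiple of $P_1$.
\end{enumerate}
\end{example}

\section{Multiple orthogonality of Type I}

A \emph{type I} vector consists of polynomials $\mathfrak A_1,\dots,\mathfrak A_r$, not all zero, such that $\deg\mathfrak A_j<n_j$ and $L=\sum_j\CT_{w_j}[\mathfrak A_j]$ has degree at most $-N$. Let $A=A_1\cdots A_r$ and $w_{r+1}=1$. Take
\[
(f_0,\dots,f_r)=(\mathfrak A_1w_1,\dots,\mathfrak A_rw_r,L),\qquad
S_k^{\rm I}=\frac{A^{k(k+1)/2}}{w_1\cdots w_{k+1}}\,W_k ,
\]
so that $S_0^{\rm I}=\mathfrak A_1$. Any other component can be put first by renumbering.

\begin{thm}\label{thm:I}
The $S_k^{\rm I}$ are polynomials, and $\deg S_r^{\rm I}\le K$. If the weights are independent and $\min_jn_j$ is large enough, then $S_r^{\rm I}\not\equiv0$. Whenever $S_r^{\rm I}\not\equiv0$, the vector $(\nu(\mathfrak A_1),\nu(S_1^{\rm I}),\dots,\nu(S_{r-1}^{\rm I}))$ is critical in the field
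\[
2\varphi_m=\log\left|\frac{w_{m+1}}{A\,w_m}\right|+\delta_{mr}\log|S_r^{\rm I}| ,
\]
where $Z$ is the set of zeros of $AS_r^{\rm I}$.
\end{thm}

\begin{proof}
Each $A^i(\mathfrak A_jw_j)^{(i)}/w_j$ is a polynomial of degree at most $n_j+K$, for $i\le r$. Since $(\widehat w_j/w_j)'=D_j/(A_jw_j)$, induction gives
\begin{equation}\label{Li}
L^{(i)}=\sum_j\frac{\widehat w_j}{w_j}\,(\mathfrak A_jw_j)^{(i)}+\frac{T_i}{A^i}
\end{equation}
with polynomials $T_i$. Column operations show that $S_k^{\rm I}$ is a polynomial, and $\deg L\le-N$ gives $\deg S_r^{\rm I}\le K$. Criticality follows from Proposition~\ref{prop:crit}.

For the nonvanishing we use a degree count in the manner of Shidlovskii's lemma. Suppose that $V=\operatorname{span}(f_0,\dots,f_r)$ has dimension at most $r$. Choose a basis $\{\mathfrak A_jw_j\}_{j\in J}$ of the span of $f_0,\dots,f_{r-1}$, and add $L$ if necessary to get a basis of $V$. By \eqref{Li}, its Wronskian is $TA^{-r(r+1)/2}\prod_Jw_j$ with a nonzero polynomial $T$.

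By independence $L\ne0$. So $V$ also has a basis formed by $L$ and $\{\mathfrak A_jw_j\}_{j\in J'}$, with $|J'|<r$. Its Wronskian is $G\prod_{J'}w_j$, where $G\in\mathbb K$ and $\deg G\le K-\min_j n_j$.

The two Wronskians are proportional. Hence $\prod_Jw_j/\prod_{J'}w_j$ is a nonzero element of $\mathbb K$ of degree at most $K-\min_j n_j$. There are only finitely many such quotients, so $\min_j n_j$ is bounded.
\end{proof}

\begin{remark}
For the weight $e^{-z^3}$ on two contours, \cite[Section 8.7]{MOS} asks how the partners $S_{\bm n,1},S_{\bm n,2}$ are related to polynomials of type I. By \eqref{nabla}, $\Wr[\CT_1,\CT_2]$ differs from $S_{\bm n,2}\widehat w_1-S_{\bm n,1}\widehat w_2$ by a polynomial. For $\bm n=(n,n)$ this Wronskian has degree at most $-2n-4$, while $\deg S_{\bm n,j}\le n+1$. So $(S_{\bm n,2},-S_{\bm n,1})$ is itself a type I vector, for the index $(n+2,n+2)$.
\end{remark}

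\section{Nikishin systems}

Let $r\ge2$, and let $\Delta_m=[a_m,b_m]$, $1\le m\le r$, be pairwise disjoint intervals. Put
\[
\rho_m=(x-a_m)(b_m-x),\qquad \omega_m=(x-a_m)^{\alpha_m}(b_m-x)^{\beta_m},\qquad \alpha_m,\beta_m>-1 .
\]
The Nikishin system generated by the weights $\omega_m$ on $\Delta_m$ consists of the following weights on $\Delta_1$:
\[
w_1=\omega_1,\qquad w_2=\omega_1\CT_{\omega_2}[1],\qquad w_3=\omega_1\CT_{\omega_2}\bigl[\CT_{\omega_3}[1]\bigr],\qquad\dots
\]
We consider multi-indices with
\begin{equation}\label{ray}
n_1\ge\dots\ge n_r,\qquad N\to\infty,\qquad n_m/N\to p_m>0 .
\end{equation}
Put $N_m=n_m+\dots+n_r$, $\Psi_0=P_{\bm n}$ and $\Psi_m=\CT_{\omega_m}[\Psi_{m-1}]$. We use three known facts, due to Gonchar, Rakhmanov and Sorokin \cite{GRS}; see also \cite{FLLS,LL}.

\begin{enumerate}[(i)]
\item Outside $\Delta_{m-1}$ (with $\Delta_0=\emptyset$), the function $\Psi_{m-1}$ has exactly $N_m$ zeros. They are simple and lie in $(a_m,b_m)$. Let $Q_m$ be the monic polynomial with these zeros, and let $Q_0=Q_{r+1}=1$.
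\item Write $\Psi_m=Q_{m+1}H_m/Q_m$, so that $H_0=1$. For $m\ge1$, the weight $\widetilde\omega_m=H_{m-1}\omega_m/(Q_{m-1}Q_{m+1})$ has constant sign on $\Delta_m$. The polynomial $Q_m$ is orthogonal with respect to it, and $H_m=\CT_{\widetilde\omega_m}[Q_m^2]$.
\item We have $\nu(Q_m)/N\to\lambda_m$ weakly. Here $\vec\lambda$ is the unique minimizer of \eqref{energy}, with no external field, among measures of finite logarithmic energy on $\Delta_1,\dots,\Delta_r$ with masses $\|\lambda_m\|=p_m+\dots+p_r$.
\end{enumerate}

\subsection{The electrostatic partners}

The weights $w_j$ are in general not semiclassical, but the construction still works. Take
\[
f_m=\frac{\Psi_m}{\omega_1\cdots\omega_m},\qquad
\tau_k=\prod_{m=1}^k(\rho_m^m\omega_m)^{k-m+1},\qquad S_k=\tau_kW_k,\qquad R=S_r .
\]
If $r=2$ and $\alpha_2+\beta_2=-1$, then $\widehat\omega_2$ is a multiple of $\omega_2$, and $\Psi_2=\widehat\omega_2\Psi_1-\CT_{w_2}[P_{\bm n}]$. In this case the weights are semiclassical, and we recover the partner and the field of \cite{MOS}.

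\begin{prop}\label{prop:poly}
Each $S_k$ is a polynomial of degree at most $N_{k+1}+k(k-1)(2k+5)/6$, where $N_{r+1}=0$.
\end{prop}

\begin{proof}
The function $S_k$ is single-valued and holomorphic off $\Delta_1\cup\dots\cup\Delta_k$. Across $\Delta_m$, the function $\Psi_m$ jumps by a multiple of $\omega_m\Psi_{m-1}$. This changes $f_m$ by a multiple of $f_{m-1}$, so $S_k$ has no jump.

Let $e$ be an endpoint of $\Delta_m$, $m\le k$, whose exponent $\gamma$ is not an integer. Near $e$, the function $\Psi_m$ is a multiple of $\omega_m\Psi_{m-1}$ plus a holomorphic function. So $W_k$ is the Wronskian of $m$ holomorphic functions and $l=k-m+1$ functions of the form $(z-e)^{-\gamma}\times$holomorphic. Expand them in powers of $z-e$. A Wronskian of powers vanishes unless the exponents are distinct, so the order of $W_k$ at $e$ is at least
\[
\tbinom m2+\tbinom l2-l\gamma-\tbinom{m+l}2=-l(\gamma+m).
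\]
The factor $\tau_k$ has order $l(\gamma+m)$. Thus $S_k$ is entire, and it has polynomial growth. Integer exponents follow by continuity, keeping the polynomial $\Psi_0$ fixed.

Finally, $\Psi_m=O(z^{-n_m-1})$ by (ii). Hence
\[
\deg S_k\le N_{k+1}-k-\tfrac12k(k+1)+\sum_{m=1}^k2m(k-m+1),
\]
which is the stated bound.
\end{proof}

\subsection{Asymptotic location of the zeros}

Put $\lambda_0=\lambda_{r+1}=0$ and $U^\mu=\int\ell(\cdot,t)\,d\mu(t)$. The function
\[
F_m=2U^{\lambda_m}-U^{\lambda_{m-1}}-U^{\lambda_{m+1}}
\]
is continuous, and it attains its minimum over $\Delta_m$ at every point of $\supp\lambda_m$. Given its mass and $\lambda_{m\pm1}$, this property determines $\lambda_m$ \cite[Chapter I]{ST}. For $x\in\Delta_m$ define
\begin{equation}\label{eta}
\eta_m(x)=c_m+\frac12\int\frac{\sqrt{|\rho_m(t)|}}{|x-t|}\,d(\lambda_{m-1}+\lambda_{m+1})(t),
\end{equation}
where $c_m=\|\lambda_m\|-\frac12\|\lambda_{m-1}+\lambda_{m+1}\|$. The measure $\eta_m\,dx/(\pi\sqrt{\rho_m})$ is $c_m$ times the arcsine measure plus half the balayage of $\lambda_{m-1}+\lambda_{m+1}$ onto $\Delta_m$ \cite[Section II.4]{ST}. Therefore
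\begin{equation}\label{dens}
\supp\lambda_m=\Delta_m\iff\eta_m\ge0\iff d\lambda_m=\frac{\eta_m\,dx}{\pi\sqrt{\rho_m}} .
\end{equation}
Let also
\[
C_m(z)=\int\frac{d\lambda_m(t)}{z-t},\qquad y_j=C_{j+1}-C_j,\qquad V_k=\prod_{0\le i<j\le k}(y_j-y_i).
\]
We shall use two conditions.
\begin{itemize}
\item[(P)] $\eta_m>0$ on $\Delta_m$, for $1\le m\le r$.
\item[(N)] $V_{m-2}$ has no zeros on $\Delta_m$, for $3\le m\le r$.
\end{itemize}
Since $2c_1=1+p_1$ and $2c_m=p_m-p_{m-1}$ for $m\ge2$, condition (P) always holds when $p_1=\dots=p_r$. Condition (N) is empty for $r=2$. For any $r$ it holds for short intervals around generic centers, because in that limit each $y_j-y_i$ is a nonzero rational function and the centers can be chosen successively.

By (ii), $H_m$ is a multiple of the Cauchy transform of a probability measure on $\Delta_m$. So $H_m'/H_m$ is bounded on compact sets off $\Delta_m$, uniformly in $\bm n$. Then (iii) gives $f_j^{(i)}/f_j=N^i(y_j^i+o(1))$, and hence
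\begin{equation}\label{asym}
S_k=N^{k(k+1)/2}\,Q_{k+1}\prod_{m=1}^k\bigl(H_m\,\rho_m^{m(k-m+1)}\bigr)\,\bigl(V_k+o(1)\bigr),
\end{equation}
locally uniformly off $\bigcup_{m\le k+1}\Delta_m$. As $V_k\not\equiv0$, we have $S_k\not\equiv0$ for large $N$.

\begin{prop}\label{prop:loc}
Assume {\rm(P)} and {\rm(N)}. Each $\Delta_m$ has a fixed neighborhood in which, for large $N$, the following holds.
\begin{enumerate}[a)]
\item The polynomials $S_0,\dots,S_{m-2}$ and $S_m$ have no zeros.
\item The polynomial $S_{m-1}$ has exactly $N_m-m+1$ zeros. They are simple and lie in $(a_m,b_m)$. Their counting measure, divided by $N$, tends to $\lambda_m$.
\end{enumerate}
\end{prop}

\begin{proof}
For $S_0,\dots,S_{m-2}$ the claim follows from \eqref{asym} and (N).

Let $\varrho=\sqrt{(z-a_m)(z-b_m)}\sim z$. The function $\eta_m$ extends holomorphically near $\Delta_m$. By \eqref{dens} and the constancy of $F_m$, the two sides of
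\[
y_{m-1}-y_m=2\eta_m/\varrho
\]
have the same boundary values on $\Delta_m$, so they coincide near $\Delta_m$. The functions $y_{m-1}+y_m$ and $y_i$, $i\le m-2$, are holomorphic near $\Delta_m$ and real on it. Since $\varrho$ is imaginary on $\Delta_m$, the real parts of
\[
\varrho\,(y_{m-1}-y_i),\qquad \varrho\,(y_i-y_m),\qquad \tfrac12\varrho\,(y_{m-1}-y_m)
\]
tend to $\eta_m>0$ as $z$ approaches $\Delta_m$. Thus, along a contour $\Gamma$ closely surrounding $\Delta_m$, each of these $2m-1$ differences has winding number $-1$. So has $H_m$.

By \eqref{asym} and the argument principle, $S_{m-1}$ has $N_m-(m-1)$ zeros inside $\Gamma$, and $S_m$ has $2m-1-(2m-1)=0$.

On $\Delta_m$ the functions $f_0,\dots,f_{m-1}$ may be taken real. By \eqref{frob},
\[
W_{m-1}/W_{m-2}=(\partial-u_{m-2})\cdots(\partial-u_0)f_{m-1}.
\]
The coefficients $u_k$ here are real and have no poles on $\Delta_m$. By Rolle's theorem, each of the $m-1$ factors lowers the number of distinct zeros in any subinterval by at most one. Since $f_{m-1}$ has the zeros of $Q_m$, this accounts for all the zeros inside $\Gamma$. With (iii) it also gives their limit distribution.
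\end{proof}

\subsection{The global minimum}

Let $\mu_m^*$ count the zeros of $S_{m-1}$ in $(a_m,b_m)$. In particular, $\mu_1^*=\nu(P_{\bm n})$. Let $G_{m-1}$ be the monic polynomial formed by the other zeros of $S_{m-1}$, and put $G_{-1}=1$ and $G_r=R$. We regard the zeros of the $G_k$ as fixed ghost charges. Adding their potentials to \eqref{field} gives
\begin{equation}\label{fieldN}
2\varphi_m=\log\frac1{\rho_m^m\omega_m}+\log\left|\frac{G_{m-2}\,G_m}{G_{m-1}^2}\right|\qquad\text{on }(a_m,b_m).
\end{equation}
A \emph{configuration} consists of $\|\mu_m^*\|$ distinct unit charges in $(a_m,b_m)$, for each $m$.

\begin{thm}\label{thm:min}
Assume \eqref{ray}, {\rm(P)} and {\rm(N)}. For all large $N$ we have $\deg G_k\le k+k(k-1)(2k+5)/6$, and $\vec\mu^{\,*}$ is the unique configuration of minimal energy in the field \eqref{fieldN}.
\end{thm}

\begin{proof}
The degree bound follows from Propositions~\ref{prop:poly} and \ref{prop:loc}. They also show that the last term of \eqref{fieldN} is the potential of boundedly many charges, at a distance from $\Delta_m$ that is bounded below. After adding a constant, this term is therefore bounded in $C^2(\Delta_m)$.

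Let $\zeta\in\Delta_m$ be a zero of $S_{m-1}$. Apply Lemma~\ref{lem:res} to $f_0,\dots,f_m$, continued from the upper half-plane. Only $d_{m-1}=1$ is nonzero, and \eqref{res} says that the force on $\zeta$ vanishes. So $\vec\mu^{\,*}$ is stationary.

The energy tends to $+\infty$ when charges collide or reach an endpoint. Hence a minimizer exists, and every minimizer is stationary. Any sequence of minimizers, divided by $N$, tends to $\vec\lambda$, by the usual argument for Fekete points (compare \cite{Bl}). Indeed, averaging over charges chosen independently with the laws $\lambda_m/\|\lambda_m\|$ bounds the minimum by $N^2(\EE_0(\vec\lambda)+o(1))$. Truncating the kernel $\ell$ then shows that every weak limit has finite energy, at most $\EE_0(\vec\lambda)$. By (iii) it equals $\vec\lambda$.

So for large $N$, both $\vec\mu^{\,*}$ and every minimizer lie in the set $\mathcal K_\delta$ of Lemma~\ref{lem:convr}. On this convex set the energy is strictly convex, and so it has at most one stationary point there.
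\end{proof}

Condition (N) cannot be omitted. If $V_{m-2}$ changes sign on $\Delta_m$, then so does $S_{m-2}$ for large $N$, by \eqref{asym}. The field $\varphi_m$ is then unbounded below.

\subsection{The case of two weights}

Let $r=2$. By symmetry we may assume $b_2<a_1$. Now $\deg S_1\le n_2$ and $\deg R\le3$. Also $\eta_1>0$, and $\eta_2$ is strictly increasing. So (P) means $\eta_2(a_2)>0$.

Equality $\eta_2(a_2)=0$ holds for at most one $p_2\in(0,1/2]$. Indeed, whenever $\eta_2\ge0$, the vector $\vec\lambda$ solves the linear system given by \eqref{eta} and the last formula of \eqref{dens}. This system is a contraction in total variation, so for each $p_2$ it has a unique solution in signed measures. The resulting value $\eta_2(a_2)$ is affine in $p_2$, and it is positive at $p_2=1/2$.

\begin{thm}\label{thm:two}
Let $r=2$ and assume \eqref{ray}.
\begin{enumerate}[a)]
\item Let $\eta_2(a_2)>0$, which is the case if $n_2/n_1\to1$. For large $N$, $\vec\mu^{\,*}$ is the only stationary configuration, and it is the global minimum.
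\item Let $\eta_2(a_2)<0$. Then $\supp\lambda_2=[c,b_2]$ with $c>a_2$. Fix $a'\in(a_2,c)$. For large $N$, the polynomial $S_1$ has $n_2$ simple zeros in $(a',b_2)$, and the conclusion of {\rm a)} holds among configurations whose second group lies in $(a',b_2)$.
\item Let $\eta_2(a_2)<0$ and $\alpha_2,\beta_2>0$. For large $N$, the polynomial $R$ has a zero in $(a_2,b_2)$. Hence the energy is unbounded below on the set of all configurations.
\end{enumerate}
\end{thm}

\begin{proof}
Part a) follows from Theorem~\ref{thm:min} and Lemma~\ref{lem:conv2}. From now on let $\eta_2(a_2)<0$.

\emph{The support.} This is the known pushing effect (see \cite{LVA}); we prove the properties that we need. By \eqref{d2}, $F_2$ is strictly convex in the variable $\log(b_2-x)$ off $\supp\lambda_2$. So the support has no gaps. To its right, $F_2'=C_1-2C_2<0$, so the support reaches $b_2$. By \eqref{dens} it is $[c,b_2]$ with $c>a_2$. Convexity and $F_2\ge F_2(c)$ give $F_2'<0$ on $[a_2,c)$. Since $C_1<0$ there,
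\begin{equation}\label{pos}
C_2-2C_1>-\tfrac32C_1>0\qquad\text{on }[a_2,c).
\end{equation}
Formulas \eqref{eta} and \eqref{dens} hold with $[c,b_2]$ in place of $\Delta_2$. The new function $\eta_2$ is nonnegative and strictly increasing, so $C_2\to+\infty$ as $x\downarrow b_2$. Also $C_1\to-\infty$ as $x\uparrow a_1$. Hence $y_0-y_2=C_1+C_2$ vanishes at some $z_0\in(b_2,a_1)$.

\emph{Concentration.} Let $T$ be monic polynomials with zeros in $\Delta_2$ and $\nu(T)/N\to\lambda_2$. We claim that
\begin{equation}\label{conc}
\int_{a_2}^{a'}T^2|\widetilde\omega_2|\,dx=o\Bigl(\int_c^{b_2}T^2|\widetilde\omega_2|\,dx\Bigr).
\end{equation}
After normalization, $|H_1|$ lies between two positive constants on $\Delta_2$, so it can be ignored. By the principle of descent, the left side is at most $e^{-N(F_2(a')+o(1))}$. By Jensen's inequality, the integral on the right is at least $e^{-N(F_2(c)+o(1))}$. Since $F_2(a')>F_2(c)$, this proves \eqref{conc}.

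Let $x_1$ be the smallest zero of $Q_2$, and take $T=Q_2/(x-x_1)$. Orthogonality gives $\int(x-x_1)T^2\widetilde\omega_2\,dx=0$. By \eqref{conc} this is impossible for large $N$ if $x_1\le a'$. As $a'$ is arbitrary, $\liminf x_1\ge c$.

\emph{The zeros of $S_1$.} By (ii),
\begin{equation}\label{g}
S_1=\rho_1H_1Q_2\,g,\qquad g=\frac{Q_2'}{Q_2}-2\frac{Q_1'}{Q_1}+\frac{H_1'}{H_1}-\frac{\omega_1'}{\omega_1}.
\end{equation}
On $\Delta_2$ the function $g$ has simple poles with residue $1$ at the zeros of $Q_2$. So it vanishes between any two consecutive ones. Moreover, $g/N\to C_2-2C_1$ on $[a_2,c)$. By \eqref{pos}, $g(a_2)$ and $g(a')$ are positive for large $N$. This gives one more zero, in $(a',x_1)$, and so all $n_2$ zeros of $S_1$ are found.

\emph{The zeros of $R$.} Pass to a subsequence along which the normalized $H_m$ converge to Cauchy transforms $h_m$ of probability measures. By \eqref{conc} with $T=Q_2$, the function $h_2$ is holomorphic at $a_2$. By \eqref{asym}, a multiple of $R$ converges to $\rho_1^2\rho_2^2h_1h_2V_2$. This limit is a nonzero polynomial of degree at most $3$. It vanishes twice at $a_2$ and once at $z_0$. Hence the zeros of $R$ stay away from $[a',b_2]$.

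As in Theorem~\ref{thm:min}, it follows that $\vec\mu^{\,*}$ is stationary. Lemma~\ref{lem:conv2} now gives b).

\emph{Proof of} c). Let $e$ be an endpoint of $\Delta_2$, with exponent $\gamma>0$. In the local expansion from the proof of Proposition~\ref{prop:poly}, the leading term of $W_2$ comes from $W_1f_2''$. Therefore
\begin{equation}\label{Re}
\begin{split}
R(e)&=\gamma(\gamma+1)(b_2-a_2)^2\,(\rho_1S_1\Psi_2)(e)\\
&=\gamma(\gamma+1)(b_2-a_2)^2\,(\rho_1^2H_1H_2\,g)(e);
\end{split}
\end{equation}
integer $\gamma$ follows again by continuity. The function $H_1$ has constant sign on $\Delta_2$, while $H_2(a_2)H_2(b_2)<0$. We know that $g(a_2)>0$. Also $g(b_2)\ge2N/(b_1-b_2)-K>0$. Hence $R(a_2)R(b_2)<0$.
\end{proof}

\begin{remark}\label{rem:small}
Large $N$ is needed even for $n_1=n_2$. Fix $\bm n$ and $\alpha_2,\beta_2>0$, and let $\alpha_1\to\infty$. The normalized weight $|\widetilde\omega_2|$ stays comparable to $\omega_2$, so the zeros of $Q_2$ stay away from $a_2$ and $b_2$. The last term of \eqref{g} then makes $g$ positive at both endpoints. By \eqref{Re}, the energy is unbounded below.
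\end{remark}

\section{Jacobi--Pi\~neiro and multiple Laguerre polynomials}

For two classical families there are no ghost charges, and no asymptotic argument is needed. Let $w_j=x^{\beta_j}h(x)$, where $\beta_j>-1$ and $\beta_i-\beta_j\notin\Z$ for $i\ne j$. Either $h=(1-x)^\alpha$ on $I_1=(0,1)$ with $\alpha>-1$ (Jacobi--Pi\~neiro), or $h=e^{-x}$ on $I_1=(0,\infty)$ (multiple Laguerre of the first kind).

Assume $n_r\ge1$, and put $I_m=(-1)^{m-1}(0,\infty)$ for $m\ge2$. A configuration now consists of $N_m=n_m+\dots+n_r$ distinct charges in $I_m$, for each $m$. With $\beta_0=0$, the field is
\begin{equation}\label{fieldJP}
2\varphi_m=-(\beta_m-\beta_{m-1}+1)\log|x|+\delta_{m1}
\begin{cases}-(\alpha+1)\log(1-x)&\text{(Jacobi--Pi\~neiro)},\\ x&\text{(Laguerre)}.\end{cases}
\end{equation}
In the first case, the stationarity equations are the Bethe equations of \cite{MV2}, where the connection with $P_{\bm n}$ is established for generic parameters.

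\begin{thm}\label{thm:JP}
Suppose that
\begin{equation}\label{cond}
\beta_i<\beta_j+1\quad\text{and}\quad n_j+\beta_j<n_i+\beta_i+1\qquad\text{for }1\le i<j\le r.
\end{equation}
Then the energy in the field \eqref{fieldJP} has exactly one stationary configuration. It is the global minimum, and its first group consists of the zeros of $P_{\bm n}$. If \eqref{cond} fails, the energy is unbounded below.
\end{thm}

If $|\beta_i-\beta_j|<1$ for all $1\le i,j\le r$, the theorem covers every nonzero multi-index. One discards the weights with $n_j=0$ and numbers the others so that $n_j+\beta_j$ decreases.

\begin{proof}
\emph{Convexity.} Order each group and use the coordinates $s=\log|x|$. Up to linear terms, the interactions are
\[
-2\log\sinh\tfrac12|s-s'|\qquad\text{and}\qquad\log\cosh\tfrac12(s-s'),
\]
within a group and between adjacent groups, respectively. Both have a positive second derivative in $s-s'$. The field $\varphi_1$ has a positive second derivative in $s$, and the other fields are linear. A null vector of the Hessian therefore vanishes on the first group, and then on all groups. So the energy is strictly convex.

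\emph{Existence of the minimum.} For $d\in\Z_{\ge0}^r$ and $\gamma=(\gamma_0,\dots,\gamma_r)$, put $d_0=d_{r+1}=0$ and
\[
\Theta_\gamma(d)=\frac12\sum_{m=1}^{r+1}(d_m-d_{m-1})^2+\sum_{m=1}^r(\gamma_m-\gamma_{m-1})d_m .
\]
Split the sets $\{m:d_m\ge k\}$, $k\ge1$, into maximal runs $\{i+1,\dots,j\}$. There are $\frac12\sum|d_m-d_{m-1}|$ runs in total, so
\begin{equation}\label{runs}
\Theta_\gamma(d)\ge\sum_{\text{runs}}(1+\gamma_j-\gamma_i),
\end{equation}
with equality if there is just one run.

Replace each $\log|x-x'|$ in the energy by $\max(s,s')$, and drop the last term of \eqref{fieldJP}. Both changes lower the energy. Counting charges and pairs of charges level by level, we find that the result equals
\[
\int_0^\infty\bigl(\Theta_\beta(d^-(t))+\Theta_\gamma(d^+(t))\bigr)\,dt,\qquad \gamma_0=N,\quad\gamma_m=-n_m-\beta_m .
\]
Here $d_m^\pm(t)$ is the number of charges of group $m$ with $\pm s>t$.

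We may replace $\gamma_0$ by any smaller number. In the Jacobi--Pi\~neiro case this is because $d_1^+=0$. In the Laguerre case, the dropped term $e^s$ exceeds any multiple of $\max(s,0)$, up to a constant. By \eqref{cond}, \eqref{runs} and $\beta_j>-1$, the energy is then at least $\kappa\max|s|$ minus a constant, with $\kappa>0$. It also tends to $+\infty$ at the finite boundary points in these coordinates. So the minimum is attained.

If \eqref{cond} fails for some $i<j$, it fails strictly. Take one charge from each of the groups $i+1,\dots,j$, and multiply these charges by $t$. Up to a bounded term, the energy is $-(1+\beta_j-\beta_i)\log t$ as $t\to0$, and $(1+\gamma_j-\gamma_i)\log t$ as $t\to\infty$. One of these tends to $-\infty$.

\emph{Identification.} We follow the method of \cite{MV1,MV2}. Let $Y_m$ be the monic polynomial whose zeros form group $m$ of the minimizer, and let $Y_{r+1}=1$. Put $\varepsilon=1$ in the Jacobi--Pi\~neiro case and $\varepsilon=0$ in the Laguerre case. Define
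\[
u_0=\frac{(hY_1)'}{hY_1},\qquad u_k=\frac{Y_{k+1}'}{Y_{k+1}}-\frac{Y_k'}{Y_k}-\frac{\beta_k+k}x-\frac\varepsilon{x-1}\quad(1\le k\le r).
\]
The operator $\mathcal L=(\partial-u_r)\cdots(\partial-u_0)$ annihilates $hY_1$.

At a zero of $Y_m$, the terms $\pm Y_m'/Y_m$ give $u_{m-1}$ and $u_m$ simple poles with residues $1$ and $-1$. Stationarity says that the constant terms of their Laurent series agree. Therefore
\[
(\partial-u_m)(\partial-u_{m-1})=\partial^2-(u_{m-1}+u_m)\partial+u_{m-1}u_m-u_{m-1}'
\]
is regular there. Adjacent groups are disjoint, so the pairs of factors arising at one point do not overlap. If $\varepsilon=1$, we treat the point $x=1$ by first writing
\[
(x-1)\mathcal L=(\partial-\widetilde u_r)\cdots(\partial-\widetilde u_1)\,(x-1)(\partial-u_0),\qquad \widetilde u_k=u_k+\frac1{x-1},
\]
and then applying the same argument to the $\widetilde u_k$. Thus $(1-x)^\varepsilon\mathcal L$ is regular in $\C\setminus\{0\}$.

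With $\vartheta=x\partial$, we have $x^{r+1}\mathcal L=(\vartheta-r-xu_r)\cdots(\vartheta-xu_0)$. So the coefficients of $(1-x)^\varepsilon x^{r+1}\mathcal L$, as a polynomial in $\vartheta$, are entire and $O(x)$. Their behavior at $0$ and at $\infty$ determines them. In the two cases the operator is
\begin{gather*}
\vartheta\prod_j(\vartheta+\beta_j)-x(\vartheta-N-\alpha)\prod_j(\vartheta+n_j+\beta_j+1),\\
\vartheta\prod_j(\vartheta+\beta_j)+x\prod_j(\vartheta+n_j+\beta_j+1).
\end{gather*}
Its power series solutions are the multiples of, respectively,
\[
{}_{r+1}F_r\Bigl(\genfrac{}{}{0pt}{}{-N-\alpha,\ (n_j+\beta_j+1)_j}{(\beta_j+1)_j};x\Bigr)\qquad\text{and}\qquad
{}_rF_r\Bigl(\genfrac{}{}{0pt}{}{(n_j+\beta_j+1)_j}{(\beta_j+1)_j};-x\Bigr),
\]
where $j$ runs from $1$ to $r$ in the parameter lists. Up to a constant, these are the known expressions for $hP_{\bm n}$ \cite[Chapter 23]{Is2}. Hence $Y_1$ is a multiple of $P_{\bm n}$.
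\end{proof}

\appendix

\section{Convexity of the discrete energy}\label{app}

Let $\rho$ be a polynomial of degree at most $2$. On an interval where $\rho>0$, we use the coordinate $s$ with $ds=dx/\rho(x)$. Expanding $\rho$ at $t$ gives
\begin{equation}\label{d2}
\partial_s^2\ell(x,t)=\rho(x)\left(\frac{\rho(t)}{(x-t)^2}-\frac{\rho''}2\right),\qquad
\partial_x\partial_t\ell(x,t)=-\frac1{(x-t)^2}.
\end{equation}
We order each group and move each charge $x$ with a constant velocity $\xi_x$ in its coordinate $s$. We write $\EE''$ for the second derivative of the energy along this motion. For two charges in the same group, the second derivative of $\ell(x,t)$ is
\begin{equation}\label{same}
\frac{\rho(x)\rho(t)}{(x-t)^2}(\xi_x-\xi_t)^2-\frac{\rho''}2\bigl(\rho(x)\xi_x^2+\rho(t)\xi_t^2\bigr).
\end{equation}
We assume that the last term of \eqref{fieldN} has uniformly bounded first and second derivatives on the intervals considered. For the coordinates used below, \eqref{d2} then gives $\partial_s^2\varphi_m\ge-K\rho$.

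\begin{lem}\label{lem:conv2}
Let $r=2$ and $a_2\le a'<b_2<a_1$. Place $N$ charges in $(a_1,b_1)$ and at most $N/2$ charges in $(a',b_2)$. Use the coordinates given by $\rho=\rho_1$ and $\rho=b_2-x$, respectively. For large $N$ the energy is strictly convex.
\end{lem}

\begin{proof}
For $x\in\Delta_1$ and $t\in\Delta_2$, put $X=\sqrt{\rho_1(x)}\,\xi_x$ and $Y=\sqrt{b_2-t}\,\xi_t$. By \eqref{d2}, the second derivative of $-\ell(x,t)$ is
\[
-X^2+\frac{(a_1-t)(b_1-t)X^2+2\sqrt{\rho_1(x)(b_2-t)}\,XY+(x-b_2)Y^2}{(x-t)^2}.
\]
The fraction is a positive definite form, since $b_2-t<a_1-t$, $b_1-x<b_1-t$ and $x-a_1<x-b_2$. By compactness it is at least $\kappa Y^2$, with $\kappa>0$. Adding \eqref{same} and the fields, we obtain
\[
\EE''\ge\bigl(2(N-1)-N/2-K\bigr)\sum X^2+(\kappa N-K)\sum Y^2 .\qedhere
\]
\end{proof}

For general $r$ we prove convexity near $\vec\lambda$ by a Schur test. Let $\mathcal K_\delta$ be the set of configurations $\vec\mu$ for which the distribution functions of $\mu_m/N$ and $\lambda_m$ differ everywhere by at most $\delta$, for all $m$.

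\begin{lem}\label{lem:convr}
Assume {\rm(P)}, and use the coordinates given by $\rho_m$ on $\Delta_m$. The set $\mathcal K_\delta$ is convex. There is $\delta>0$ such that the energy is strictly convex on $\mathcal K_\delta$ for all large $N$.
\end{lem}

\begin{proof}
Along a segment, each charge stays between its initial and final positions. So each distribution function stays between its initial and final values, and $\mathcal K_\delta$ is convex.

\emph{Reduction to a pointwise inequality.} Write $\rho=\rho_m$ on $\Delta_m$. Let $\theta$ be positive and analytic on each $\Delta_m$, and let $\epsilon>0$. For a vector measure $\vec\nu$ and $x\in\Delta_m$, put $\nu^\sharp=\nu_{m-1}+\nu_{m+1}$ and
\begin{align*}
M[\vec\nu](x)&=2\|\nu_m\|-\int\Bigl(1+\frac{\rho_m(t)}{(x-t)^2}\Bigr)d\nu^\sharp(t),\\
\Lambda_\epsilon[\vec\nu](x)&=2\int\frac{(\theta(x)-\theta(t))\rho(t)}{(x-t)^2+\epsilon^2}\,d\nu_m(t)+\theta(x)M[\vec\nu](x)-\int\frac{\theta(t)\rho(t)}{(x-t)^2}\,d\nu^\sharp(t).
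\end{align*}
Replace $(x-t)^2$ by $(x-t)^2+\epsilon^2$ in \eqref{same}; this lowers $\EE''$. Then bound every mixed term by
\[
2|\xi_x\xi_t|\le\frac{\theta(t)}{\theta(x)}\,\xi_x^2+\frac{\theta(x)}{\theta(t)}\,\xi_t^2 .
\]
By \eqref{d2} and \eqref{same}, we obtain
\begin{equation}\label{schur}
\EE''\ge\sum_x\frac{\rho(x)\,\xi_x^2}{\theta(x)}\bigl(N\Lambda_\epsilon[\vec\mu/N](x)-K\bigr).
\end{equation}
For fixed $\epsilon$, the kernels in $\Lambda_\epsilon$ are smooth. So it suffices to find $\theta$ and $\epsilon$ with $\Lambda_\epsilon[\vec\lambda]\ge\pi$ on all the intervals. Then $\Lambda_\epsilon[\vec\mu/N]\ge1$ on $\mathcal K_\delta$ for small $\delta$, and \eqref{schur} proves the lemma.

\emph{The limit $\epsilon\to0$.} For $x\in(a_m,b_m)$ and real $t\notin\Delta_m$, put
\[
\mathcal D\psi(x)=\frac d{dx}\,\mathrm{p.v.}\!\int_{\Delta_m}\frac{\psi(x')}{x-x'}\,dx',\qquad
v_{m,t}(x)=\frac{\sqrt{\rho_m(x)}}{\pi\sqrt{|\rho_m(t)|}\;|x-t|}.
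\]
The function $v_{m,t}$ is M.~Riesz's Poisson kernel for the square root of the Laplacian. We have
\begin{equation}\label{riesz}
\mathcal D\sqrt{\rho_m}=\pi,\qquad \mathcal Dv_{m,t}(x)=\frac1{(x-t)^2},\qquad \int_{\R\setminus\Delta_m}v_{m,t}(x)\,dt=1 .
\end{equation}
The first two identities follow by partial fractions from
\[
\int_{\Delta_m}\frac{\sqrt{\rho_m(x)}}{z-x}\,dx=\pi\Bigl(z-\frac{a_m+b_m}2-\sqrt{(z-a_m)(z-b_m)}\Bigr).
\]
For the third, reduce to $[-1,1]$ and substitute $y=\sqrt{t^2-1}$.

Let $\chi_m=\rho_m\lambda_m'$ and $\psi_m=\theta\chi_m$, both extended by zero outside $\Delta_m$, and let $\psi_0=\psi_{r+1}=0$. By \eqref{eta} and \eqref{dens},
\[
\chi_m=\frac{\eta_m\sqrt{\rho_m}}\pi=\frac{c_m}\pi\sqrt{\rho_m}+\frac12\int|\rho_m(t)|\,v_{m,t}\,d\lambda^\sharp(t).
\]
Hence $2\mathcal D\chi_m=M[\vec\lambda]$ by \eqref{riesz}.

The function $t\mapsto\chi_m(t)(\theta(x)-\theta(t))/(x-t)$ is H\"older continuous on $\R$, uniformly in $x\in\Delta_m$. So, as $\epsilon\to0$, the first integral in $\Lambda_\epsilon[\vec\lambda]$ converges uniformly to
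\[
\mathrm{p.v.}\!\int\frac{\theta(x)-\theta(t)}{(x-t)^2}\,\chi_m(t)\,dt=\mathcal D\psi_m(x)-\theta(x)\,\mathcal D\chi_m(x).
\]
Consequently, uniformly on $\Delta_m$,
\begin{equation}\label{lim}
\Lambda_\epsilon[\vec\lambda](x)\longrightarrow2\mathcal D\psi_m(x)-\int\frac{(\psi_{m-1}+\psi_{m+1})(t)}{(x-t)^2}\,dt .
\end{equation}

\emph{The choice of $\theta$.} Define the $\psi_m$ as the solution of
\[
\psi_m(x)=\sqrt{\rho_m(x)}+\frac12\int v_{m,t}(x)\,(\psi_{m-1}+\psi_{m+1})(t)\,dt,\qquad x\in\Delta_m .
\]
The intervals are disjoint, so by \eqref{riesz} the right side is a contraction in the supremum norm. It also preserves positivity. Thus a solution exists, and $\psi_m/\sqrt{\rho_m}$ is positive and analytic on $\Delta_m$. By (P), so is $\theta=\psi_m/\chi_m$. By \eqref{riesz}, the limit in \eqref{lim} equals $2\pi$. Hence $\Lambda_\epsilon[\vec\lambda]\ge\pi$ for small $\epsilon$.
\end{proof}

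\end{document}
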